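\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{corr}[lemm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}

\title[A short proof of the grazing trace formula]{A short proof of the trace formula for billiard flows with grazing closed trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kangabire's trace formula for the billiard flow on a compact surface with concave boundary, in which a closed trajectory with one grazing point receives half of its Atiyah--Bott--Guillemin weight. The formula follows from a closing estimate by dominated convergence. No normal form is used, and the singular part of the Poincar\'e map is neither differentiated nor inverted. The same proof covers any number of grazing points.
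\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper gives a short proof of a trace formula for dispersive billiards due to Kangabire \cite{K26}. The model for that result is the Atiyah--Bott--Guillemin formula \cite{AB67}, \cite{G77}. If $\varphi^t$ is the geodesic flow of a closed negatively curved manifold and $E_\epsilon$ are the mollifiers of \cite[\S2.4]{DZ16}, then, as distributions in $t>0$,
\begin{equation}
\label{e:ABG}
\lim_{\epsilon\to0}\tr E_\epsilon(\varphi^t)^*E_\epsilon
=\sum_\gamma\frac{T_\gamma^\#\,\delta(t-T_\gamma)}{|\det(I-\mathcal P_\gamma)|}.
\end{equation}
Here $\gamma$ runs over closed trajectories, iterates included, with period $T_\gamma$, primitive period $T_\gamma^\#$ and linearized Poincar\'e map $\mathcal P_\gamma$.

Dispersive billiards are also hyperbolic (see Sinai \cite{S70} and Chernov--Markarian \cite{CM06}), but their flow is not differentiable along trajectories that \emph{graze} the boundary, that is, touch it tangentially. Chaubet--Petkov \cite{CP22} and Delarue--Sch\"utte--Weich \cite{DSW24} study zeta functions of open billiards whose closed trajectories do not graze. As far as we know, \cite{K26} contains the only earlier computation of the limit in \eqref{e:ABG} at a grazing trajectory.

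Let $(\Sigma,g)$ be a compact surface with concave boundary and Gauss curvature $K$. Let $\varphi^t$ be the billiard flow on $M=S\Sigma$, and let $E_\epsilon$ be the mollifiers of \cite{K26}. The definitions are recalled in \S\ref{s:setup} and \S\ref{s:trace}. We call a closed trajectory $\gamma$ \emph{non-degenerate} if
\begin{equation}
\label{e:nondeg}
K<0\text{ on }\Sigma,\qquad\text{or}\qquad
K\le0\text{ on }\Sigma\text{ and $\gamma$ has a transversal reflection.}
\end{equation}
Suppose that $\gamma$ grazes exactly once per period, so that it is primitive. Let $P_\gamma$ be the return map of a Poincar\'e section through an interior point $x\in\gamma$. Denote by $U_{\gamma,0}$ the set of points of the section whose trajectories miss the boundary as they pass the grazing point. In any chart of the section, put
\[
c_{\gamma,0}=\lim_{U_{\gamma,0}\ni z\to x}|\det(I-dP_\gamma(z))|^{-1}.
\]
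We will see in \eqref{e:c0} that this limit exists and depends only on $\gamma$.

\begin{theo}[Kangabire \cite{K26}]
\label{t:main}
Let $f\in C_c^\infty((0,\infty))$. Assume that every closed trajectory $\gamma$ with $T_\gamma\in\supp f$ is non-degenerate and grazes exactly once per period. Then there are finitely many such $\gamma$, and
\[
\lim_{\epsilon\to0}\int_0^\infty f(t)\,\tr\big(E_\epsilon(\varphi^t)^*E_\epsilon\big)\,dt
=\frac12\sum_\gamma c_{\gamma,0}\,T_\gamma f(T_\gamma).
\]
\end{theo}

The proof in \cite{K26} uses $P_\gamma(z)-z$ as a variable of integration on both sides of the singular curve of $P_\gamma$. To justify this, it applies Melrose's equivalence theorem for glancing hypersurfaces \cite{M76}, expands the singular Jacobian, proves that $P_\gamma-I$ is injective on each side, and locates the two images. Further integral estimates handle a neighborhood of $\partial M$.

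We replace these steps by one inequality, Proposition~\ref{p:closing}. It says that a trajectory near $\gamma$ which closes up to an error $\epsilon$ starts within $O(\epsilon)$ of $\gamma$ \emph{and is deflected by an angle $O(\epsilon)$ near the grazing point}. The first conclusion lets us rescale linearly and apply dominated convergence. The second identifies the limit: a trajectory aimed at depth comparable to $\epsilon$ behind the boundary is deflected by at least $c\sqrt\epsilon$, so it does not contribute. What remains is the integral of an even function over a half-space. The number of grazing points plays no role until this last step, so we also obtain a formula for multiple grazing points (Theorem~\ref{t:multi}), a case left open in \cite[\S6]{K26}.

Several ingredients are borrowed, although we prove everything we use. The map $\Gamma$ of \S\ref{s:flow} is a discontinuity mapping of the kind used for impact oscillators since Nordmark \cite{N91}. The monotone quadratic form of \S\ref{s:nondeg} is classical (see \cite{W85}, \cite{CM06}) and also underlies \cite[\S4.2]{K26}. The localization in flow boxes follows \cite[Appendix~B]{DZ16}. The symmetry behind the factor $\frac12$, and the idea of sliding points away from $\partial M$ along the flow, come from \cite[\S5]{K26}.

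\medskip
\noindent\textbf{Organization of the paper.}
We fix notation in \S\ref{s:setup} and describe the flow near a grazing point in \S\ref{s:flow}. The closing estimate is proved in \S\ref{s:nondeg} and Theorem~\ref{t:main} in \S\ref{s:trace}. In \S\ref{s:multi} we record what the proof gives for multiple grazing points.

\section{Setup}
\label{s:setup}

Write $\Sigma=\{b\ge0\}$ inside a Riemannian surface $\widetilde\Sigma$ without boundary, where $b$ is smooth and $|\nabla b|=1$ on $\partial\Sigma=\{b=0\}$. Let $G^t$ be the geodesic flow on $\widetilde M=S\widetilde\Sigma$ and $X$ its generator. We view $b$ as a function on $\widetilde M$ and put
\[
\dot b(p,v)=Xb=\langle\nabla b,v\rangle,\qquad
\ddot b(p,v)=X^2b=\nabla^2b(v,v).
\]
A \emph{grazing point} is a point where $b=\dot b=0$. Concavity of the boundary means that $\ddot b>0$ at every grazing point.

The billiard flow $\varphi^t$ follows $G^t$, except that a point $(p,v)\in\partial M$ with $\dot b<0$ is replaced by $R(p,v)=(p,v-2\dot b\,\nabla b)$. This is a \emph{transversal reflection}. By concavity and compactness, $b$ is strictly increasing for a uniform time along every geodesic that starts on $\partial M$ with $\dot b\ge0$. So a trajectory visits $\partial M$ finitely often in bounded time, and it continues uniquely in both time directions.

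Fix any Riemannian metric $h$ on $\widetilde M$, with distance $d$. Integrals over $M$ and over its tangent spaces use the volume of $h$, and $M^\circ$ denotes the interior of $M$. A \emph{flow box} at $x\in M$ is a chart $(s,\zeta)\in\R\times\R^2$ of $\widetilde M$, centered at $x$, in which $X=\partial_s$.

\section{Billiard flow near grazing points}
\label{s:flow}

\subsection{Passing one grazing point}

Let $x_0$ be a grazing point. Choose $\delta>0$ so small that $\ddot b(G^uq)\ge c>0$ for $|u|\le2\delta$ and all $q\in\widetilde M$ near $x_0$. For such $q$ define
\[
Y(q)=\min_{|u|\le\delta}b(G^uq),\qquad
\Gamma(q)=G^{-\delta}\varphi^{2\delta}G^{-\delta}(q).
\]
Thus $Y$ is the signed clearance between the geodesic and the boundary, and $\Gamma$ compares the billiard flow with the geodesic flow. Let $V$ generate the rotations of the fibers of $\widetilde M$ near $x_0$, oriented so that $V\dot b(x_0)>0$.

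\begin{lemm}
\label{l:graze}
The function $Y$ is smooth near $x_0$, with $Y(x_0)=0$ and $dY(x_0)=db(x_0)$. If $Y(q)\ge0$, then $\Gamma(q)=q$, and we put $\lambda(q)=0$. If $Y(q)<0$, the trajectory defining $\Gamma(q)$ is reflected once, and its velocity turns by an angle $\lambda(q)>0$. As $q\to x_0$ we have $\lambda(q)\to0$ and, in any chart,
\begin{gather}
\Gamma(q)=q+\lambda(q)\big(V(x_0)+o(1)\big),\label{e:kick}\\
-Y(q)\le C\lambda(q)^2.\label{e:depth}
\end{gather}
\end{lemm}

\begin{proof}
The function $u\mapsto b(G^uq)$ is strictly convex, and for $q=x_0$ it has the nondegenerate minimum $0$ at $u=0$. The implicit function theorem gives the claims about $Y$. If $Y(q)\ge0$, the geodesic stays in $M$, so $\Gamma(q)=q$.

If $Y(q)<0$, let $u_1$ be the first zero of this function and put $q'=G^{u_1}q$. Then $u_1\to0$ and $q'\to x_0$ as $q\to x_0$. We have $Rq'=e^{\lambda V}q'$ with $\sin(\lambda/2)=-\dot b(q')>0$, so $\lambda\to0$. Since $\dot b(Rq')>0$, convexity rules out a second reflection. Hence
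\[
\Gamma(q)=G^{-u_1}e^{\lambda V}G^{u_1}(q).
\]
The right side is a smooth function of $(u_1,\lambda,q)$. It equals $q$ when $\lambda=0$, and its $\lambda$-derivative at $(0,0,x_0)$ is $V(x_0)$. This proves \eqref{e:kick}. Finally, \eqref{e:depth} follows from
\[
b(G^uq')\ge-u\sin(\lambda/2)+\frac{cu^2}2\ge-\frac{\lambda^2}{8c}.\qedhere
\]
\end{proof}

\subsection{Factorization of the flow}

Suppose that $x$ and $\varphi^T(x)$ lie in $M^\circ$. If the trajectory between them does not graze, its reflection times depend smoothly on the initial point, so $\varphi^T$ is a diffeomorphism near $x$ which preserves $X$.

In general, let $x_j=\varphi^{t_j}(x)$, $0<t_1<\dots<t_m<T$, be its grazing points, with associated maps $Y_j$ and $\Gamma_j$. Cut the trajectory at the times $t_j\pm\delta$, with $\delta$ small. The piece through $x_j$ contributes $\varphi^{2\delta}=G^\delta\Gamma_jG^\delta$, and the other pieces do not graze. Absorbing the factors $G^\delta$ into those other pieces, we get, for $(t,z)$ near $(T,x)$,
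\begin{equation}
\label{e:factor}
\varphi^t(z)=G^{t-T}A_m\Gamma_mA_{m-1}\cdots A_1\Gamma_1A_0(z),
\end{equation}
where the $A_j$ are local diffeomorphisms of $\widetilde M$ preserving $X$. For example, if $m=1$ then $A_0=G^\delta\varphi^{t_1-\delta}$ and $A_1=\varphi^{T-t_1-\delta}G^\delta$. We write $q_j=q_j(z)$ for the point to which $\Gamma_j$ is applied in \eqref{e:factor}, and $\lambda_j=\lambda_j(z)$ for its deflection angle.

\begin{corr}
\label{c:away}
If $T>0$, $x\in M^\circ$ and $\varphi^T(x)\ne x$, then $d(\varphi^t(z),z)$ has a positive lower bound for $(t,z)$ near $(T,x)$.
\end{corr}

\begin{proof}
If $\varphi^T(x)\in M^\circ$, the flow is continuous at $(T,x)$ by \eqref{e:factor} and \eqref{e:kick}. If $\varphi^T(x)\in\partial M$, it is continuous at $(T',x)$ for all $T'<T$ close to $T$. As $b(\varphi^t(z))$ is uniformly Lipschitz in $t$, it then tends to $0$ when $(t,z)\to(T,x)$, whereas $b(z)\to b(x)>0$.
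\end{proof}

If $x\in M^\circ$ lies on a closed trajectory $\gamma$ of period $T$, we linearize \eqref{e:factor} with the maps $\Gamma_j$ deleted:
\begin{equation}
\label{e:L}
L=d(A_m\cdots A_0)(x),\qquad
\ell_j=d(Y_j\circ A_{j-1}\cdots A_0)(x).
\end{equation}
Then $LX=X$, and each $\ell_j$ is a nonzero linear form with $\ell_j(X)=0$. We denote by $\mathcal P_\gamma$ the map induced by $L$ on $T_xM/\R X$. Moving $x$ along $\gamma$ changes it by a conjugation.

\section{Non-degeneracy and the closing estimate}
\label{s:nondeg}

\subsection{Jacobi fields}

Choose a unit normal $v^\perp$ to $v$. The velocity $\xi$ of a curve $(p(r),v(r))$ in $\widetilde M$ has the components
\[
a=\langle p',v\rangle,\qquad y=\langle p',v^\perp\rangle,\qquad
\eta=\langle\nabla_rv,v^\perp\rangle.
\]
Thus $X=(1,0,0)$ and $V=(0,0,\pm1)$, and at a grazing point $db(\xi)=\pm y$. Along a trajectory we take $v^\perp$ parallel, and mirror it at each transversal reflection. Between reflections the linearized flow is given by the Jacobi equation
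\begin{equation}
\label{e:jacobi}
\dot a=0,\qquad\dot y=\eta,\qquad\dot\eta=-Ky.
\end{equation}
At a transversal reflection with angle $\phi\in(-\frac\pi2,\frac\pi2)$ from the normal, it satisfies the mirror equation (compare \cite[\S4.2]{Ko16})
\begin{equation}
\label{e:mirror}
a_+=a_-,\qquad y_+=y_-,\qquad\eta_+=\eta_-+\frac{2\kappa}{\cos\phi}\,y_-.
\end{equation}
Here $\kappa=\nabla^2b(e,e)>0$, where $e$ is a unit tangent to $\partial\Sigma$.

To check \eqref{e:mirror}, note that the linearized flow sends $X$ to $X$ and acts by $dR$ on vectors tangent to $\partial M$. With $n=\nabla b$ we have $\nabla_en=\kappa e$, $\nabla_ee=-\kappa n$, and
\[
v_\pm=\sin\phi\,e\pm\cos\phi\,n,\qquad v_\pm^\perp=\cos\phi\,e\mp\sin\phi\,n.
\]
If $r$ is arclength on $\partial\Sigma$, then $a_\pm=\sin\phi\,dr$, $y_\pm=\cos\phi\,dr$ and $\eta_\pm=d\phi\pm\kappa\,dr$, as required.

The differentials of the maps $A_j$ along the reference trajectory are obtained by solving \eqref{e:jacobi} and \eqref{e:mirror}. The next lemma is where we use non-degeneracy.

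\begin{lemm}
\label{l:jacobi}
Let $\gamma$ be a non-degenerate closed trajectory of period $T$ with $\gamma(0)\in M^\circ$. Let $\xi(t)$, $0\le t\le T$, solve \eqref{e:jacobi} and \eqref{e:mirror} along $\gamma$, except that $\eta$ may also jump at those grazing times at which $y=0$. If $\xi(T)-\xi(0)\in\R X$, then $\xi(t)=aX$ for a constant $a$.
\end{lemm}

\begin{proof}
The product $y\eta$ does not depend on the sign of $v^\perp$, so it takes the same value at $0$ and $T$. It does not jump at grazing times. Therefore
\[
0=\int_0^T(\eta^2-Ky^2)\,dt+\sum\frac{2\kappa}{\cos\phi}\,y^2,
\]
where the sum is over the transversal reflections. All terms are nonnegative, so $\eta=0$ and $y$ is constant. By \eqref{e:nondeg}, this constant is $0$.
\end{proof}

Applied to fields without extra jumps, the lemma shows that $I-\mathcal P_\gamma$ is invertible. Suppose now that $m=1$. Near $x$, the set $U_{\gamma,0}$ is the part of the section where $Y_1\circ A_0>0$. There $P_\gamma$ equals $A_1A_0$ followed by projection to the section along $X$. The latter map is smooth near $x$ and has differential $\mathcal P_\gamma$ at $x$, so
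\begin{equation}
\label{e:c0}
c_{\gamma,0}=|\det(I-\mathcal P_\gamma)|^{-1}.
\end{equation}

\subsection{The closing estimate}

\begin{prop}
\label{p:closing}
Let $x\in M^\circ$ lie on a non-degenerate closed trajectory of period $T$, and write $z=(s,\zeta)$ in a flow box at $x$. There is $C$ such that for all $(t,z)$ near $(T,x)$,
\begin{equation}
\label{e:closing}
|t-T|+|\zeta|+\sum_{j=1}^m\lambda_j(z)\le C\,d(\varphi^t(z),z).
\end{equation}
\end{prop}

\begin{proof}
Near $x$ the flow acts for short times by translation in $s$. So changing $s$ affects neither $\varphi^t(z)-z$ nor the angles $\lambda_j$, and we may take $s=0$.

Let $r$ denote the left side of \eqref{e:closing}. If the estimate fails, there is a sequence $(t,z)\to(T,x)$ along which $r>0$ and $\varphi^t(z)-z=o(r)$. Note that $r\to0$. After passing to a subsequence,
\[
\frac{t-T}r\to\tau,\qquad\frac zr\to\xi,\qquad\frac{\lambda_j}r\to\mu_j,
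\qquad\text{with}\quad|\tau|+|\xi|+\sum_j\mu_j=1.
\]
Follow $z$ through the factors of \eqref{e:factor}, using charts centered at the points $x_j$. By \eqref{e:kick} and induction, $q_j=r\xi_j+o(r)$ and $\varphi^t(z)=r(\xi_{m+1}+\tau X)+o(r)$, where
\[
\xi_1=dA_0\,\xi,\qquad\xi_{j+1}=dA_j(\xi_j+\mu_jV).
\]
Hence $\xi_{m+1}+\tau X=\xi$. If $\mu_j\ne0$, then eventually $\lambda_j>0$, and \eqref{e:depth} gives $0<-Y_j(q_j)\le Cr^2$. Dividing by $r$, we find $db(\xi_j)=0$, so the $y$-component of $\xi_j$ vanishes.

Lemma~\ref{l:jacobi} therefore applies to the field which starts at $\xi$ and jumps by $\mu_jV$ at time $t_j$. It shows that all $\mu_j$ vanish and $\xi_{m+1}=\xi\in\R X$. Thus $\tau=0$. Also $\xi=0$, because $\xi$ is tangent to $\{s=0\}$. This contradicts the normalization.
\end{proof}

\section{Regularized flat trace}
\label{s:trace}

Take nonnegative $\chi,w\in C_c^\infty([0,1))$ with $\int_{\R^3}\chi(|\theta|)\,d\theta=1$, $w\le1$, and $w=1$ on $[0,\frac12]$. As in \cite[\S5]{K26}, $E_\epsilon$ is the operator on $M$ with kernel
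\[
e_\epsilon(x,z)=\epsilon^{-3}\,\chi\Big(\frac{d(x,z)}\epsilon\Big)\,(1-w)\Big(\frac{d(z,\partial M)}{4\epsilon}\Big).
\]
Integrating the kernel of $E_\epsilon(\varphi^t)^*E_\epsilon$ over the diagonal gives
\begin{equation}
\label{e:trace}
\tr E_\epsilon(\varphi^t)^*E_\epsilon=\int_Mk_\epsilon(\varphi^t(z),z)\,dz,\qquad
k_\epsilon(z',z)=\int_Me_\epsilon(z',q)\,e_\epsilon(q,z)\,dq.
\end{equation}
We need two properties of $k_\epsilon$. First, $0\le k_\epsilon\le C\epsilon^{-3}$, and $k_\epsilon(\varphi^t(z),z)$ vanishes outside
\[
Z_\epsilon=\big\{(t,z)\in(0,\infty)\times M:\ d(\varphi^t(z),z)<2\epsilon,\ \ d(z,\partial M)>\epsilon,\ \ d(\varphi^t(z),\partial M)>\epsilon\big\}.
\]
Second, let $x\in M^\circ$, and suppose that in a chart $z=x+O(\epsilon)$ and $z'=z+\epsilon\xi+o(\epsilon)$. The substitution $q=z+\epsilon\theta$ gives
\begin{equation}
\label{e:alpha}
\epsilon^3k_\epsilon(z',z)\longrightarrow
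\alpha_x(\xi):=\int_{T_xM}\chi(|\xi-\theta|_h)\,\chi(|\theta|_h)\,d\theta.
\end{equation}
The function $\alpha_x$ is radial and has integral $1$.

In the next two lemmas we fix $T>0$ such that all closed trajectories of period $T$ are non-degenerate. We also fix a point $x\in M$, possibly on the boundary, and write $z=(s,\zeta)$ in a flow box at $x$.

\begin{lemm}
\label{l:support}
There are a neighborhood $O$ of $(T,x)$ in $(0,\infty)\times\widetilde M$ and a constant $C$ such that $|t-T|+|\zeta|\le C\epsilon$ on $O\cap Z_\epsilon$ for all small $\epsilon$.
\end{lemm}

\begin{proof}
For $x\in M^\circ$ this follows from Proposition~\ref{p:closing} if $\varphi^T(x)=x$. Otherwise $O\cap Z_\epsilon$ is empty by Corollary~\ref{c:away}.

Now let $x\in\partial M$ and fix a small $\sigma>0$. Take $(t,z)\in Z_\epsilon$ close to $(T,x)$ and put $z'=\varphi^t(z)$. We claim that for one choice of sign, $G^{\pm u}$ sends each of $x,z,z'$ into $M^\circ$ for $0<u\le\sigma$.

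If $\dot b(x)\ne0$, take the sign of $\dot b(x)$. If $\dot b(x)=0$, then $b$ is strictly convex along geodesics near $x$. Choose the sign so that $\pm\dot b(z)\ge0$. This settles the claim for $x$ and $z$. By the definition of $Z_\epsilon$ we have $b(z')\ge c_1\epsilon$ and $\pm\dot b(z')\ge-C_1\epsilon$, with $c_1,C_1>0$ independent of $\sigma$. So $b(G^{\pm u}z')\ge(c_1-C_1\sigma)\epsilon$, which is positive once $\sigma<c_1/C_1$. This proves the claim.

It follows that $\varphi^t(G^{\pm\sigma}z)=G^{\pm\sigma}z'$, and so $(t,G^{\pm\sigma}z)\in Z_{C\epsilon}$. In the flow box $G^{\pm\sigma}$ is a translation which preserves $\zeta$. We conclude by applying the interior case at $G^{\pm\sigma}x$.
\end{proof}

Let $q$ be an interior point of a non-degenerate closed trajectory $\gamma$. With $L$ and $\ell_j$ from \eqref{e:L} taken at $q$, define
\begin{equation}
\label{e:omega}
\begin{gathered}
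\mathcal C_q=\big\{\tau X+(L-I)\xi:\ \tau\in\R,\ \xi\in T_qM,\ \ell_j(\xi)>0\text{ for all }j\big\},\\
\omega_\gamma(q)=\int_{\mathcal C_q}\alpha_q(\theta)\,d\theta.
\end{gathered}
\end{equation}

\begin{lemm}
\label{l:local}
If $O$ is small enough, at most one closed trajectory $\gamma$ has $(\{T_\gamma\}\times\gamma)\cap O\ne\emptyset$, and its period is $T$. For every $F\in C_c(O)$,
\[
\lim_{\epsilon\to0}\int_0^\infty\!\!\int_MF(t,z)\,k_\epsilon(\varphi^t(z),z)\,dz\,dt
=\int_0^{T_\gamma^\#}\frac{F(T_\gamma,\gamma(s))\,\omega_\gamma(\gamma(s))}{|\det(I-\mathcal P_\gamma)|}\,ds.
\]
If there is no such $\gamma$, the limit is $0$.
\end{lemm}

\begin{proof}
Shrink $O$ to a coordinate box whose axis $\{\zeta=0\}$ meets $\partial M$ at most at $x$. The part of the axis in $M^\circ$ then lies on a single trajectory. If $(t,z)\in O$, $z\in M^\circ$ and $\varphi^t(z)=z$, then $(t,z)\in Z_\epsilon$ for all small $\epsilon$, so $t=T$ and $\zeta=0$ by Lemma~\ref{l:support}. This proves the first statement.

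Write the volume of $h$ as $J(s,\zeta)\,ds\,d\zeta$. The substitution $t=T+\epsilon\tau$, $z=(s,\epsilon\zeta)$ turns the integral into
\[
\int F(t,z)\;\epsilon^3k_\epsilon(\varphi^t(z),z)\,J(z)\,d\tau\,d\zeta\,ds,
\]
where the integrand is taken to be $0$ if $(t,z)\notin O$ or $z\notin M$. The integrand is uniformly bounded, and by Lemma~\ref{l:support} it is supported in a fixed bounded set. So it suffices to find its limit almost everywhere.

Fix $(\tau,\zeta,s)$ with $q=(s,0)\notin\partial M$. The integrand vanishes for small $\epsilon$ if $q\notin M$. By Corollary~\ref{c:away}, the same holds if $q\in M^\circ$ and $\varphi^T(q)\ne q$. In the remaining case $q\in\gamma$, and we use \eqref{e:factor} and \eqref{e:L} at $q$. Identify $\zeta$ with the tangent vector $(0,\zeta)$. Discarding a null set, we may assume that no $\ell_j(\zeta)$ is zero.

\smallskip\noindent
\textbf{Case 1:} all $\ell_j(\zeta)$ are positive. By induction on $j$, we have $Y_j(q_j)=\epsilon\ell_j(\zeta)+O(\epsilon^2)>0$ and $\Gamma_j(q_j)=q_j$ for small $\epsilon$. Hence
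\[
\varphi^t(z)=z+\epsilon\theta+O(\epsilon^2),\qquad\theta:=\tau X+(L-I)\zeta.
\]
By \eqref{e:alpha}, the integrand tends to $F(T,q)\,\alpha_q(\theta)\,J(q)$.

\smallskip\noindent
\textbf{Case 2:} some $\ell_j(\zeta)$ is negative. For the first such $j$ we still have $Y_j(q_j)=\epsilon\ell_j(\zeta)+O(\epsilon^2)$, so $\lambda_j\ge c\sqrt\epsilon$ by \eqref{e:depth}. Proposition~\ref{p:closing} gives $d(\varphi^t(z),z)\ge c'\sqrt\epsilon$. For small $\epsilon$ this exceeds $2\epsilon$, and the integrand vanishes.

\smallskip
The linear map $(\tau,\zeta)\mapsto\theta$ is block triangular with diagonal blocks $1$ and $\mathcal P_\gamma-I$. It sends the region of Case~1 onto $\mathcal C_q$. Under it, the volume of $h$ on $T_qM$ pulls back to $|\det(I-\mathcal P_\gamma)|\,J(q)\,d\tau\,d\zeta$. So the integral of the limit over $(\tau,\zeta)$ is
\[
\frac{F(T,q)\,\omega_\gamma(q)}{|\det(I-\mathcal P_\gamma)|}.
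\]
Integrating in $s$, which is time along $\gamma$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Cover the compact set $\supp f\times M$ by finitely many neighborhoods from Lemma~\ref{l:local}. Each meets at most one of the sets $\{T_\gamma\}\times\gamma$, so only finitely many $\gamma$ have $T_\gamma\in\supp f$. Take a subordinate partition of unity $\rho_i$, apply the lemma to $F=f\rho_i$, and sum over $i$. By \eqref{e:trace},
\begin{equation}
\label{e:general}
\lim_{\epsilon\to0}\int_0^\infty f(t)\,\tr\big(E_\epsilon(\varphi^t)^*E_\epsilon\big)\,dt
=\sum_{\gamma}\frac{f(T_\gamma)}{|\det(I-\mathcal P_\gamma)|}\int_0^{T_\gamma^\#}\omega_\gamma(\gamma(s))\,ds,
\end{equation}
with the sum taken over these $\gamma$. Since $\gamma$ grazes once, $T_\gamma^\#=T_\gamma$ and each $\mathcal C_q$ is a half-space bounded by a plane through the origin. As $\alpha_q$ is even and has integral $1$, we get $\omega_\gamma=\frac12$. The theorem now follows from \eqref{e:c0}.
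\end{proof}

\section{Multiple grazing points}
\label{s:multi}

The derivation of \eqref{e:general} put no restriction on the number of grazing points. Since $\alpha_q$ is radial, we have proved the following.

\begin{theo}
\label{t:multi}
Let $f\in C_c^\infty((0,\infty))$, and assume that every closed trajectory with period in $\supp f$ is non-degenerate. Then there are finitely many of them, and \eqref{e:general} holds. The weight $\omega_\gamma(q)$ is the fraction of the volume of the unit ball of $(T_qM,h)$ that lies in the cone $\mathcal C_q$ of \eqref{e:omega}.
\end{theo}

A trajectory that does not graze has $\omega_\gamma=1$, as in \eqref{e:ABG}. For two grazing points per period, the weight depends on the regularization. Indeed, if $\ell_1(\xi)=\ell_2(\xi)=0$, then along the solution of \eqref{e:jacobi} and \eqref{e:mirror} starting at $\xi$, the nondecreasing quantity $y\eta$ vanishes at both grazing times. This forces $\eta=y=0$ between them, so $\xi\in\R X$. Thus $\ell_1$ and $\ell_2$ are independent, $\mathcal C_q$ is a wedge with edge $\R X$, and $2\pi\omega_\gamma(q)$ is its dihedral angle in the metric $h$. On any compact part of $\gamma\cap M^\circ$, a suitable choice of $h$ gives this angle any prescribed value in $(0,\pi)$. The contribution of $\gamma$ to \eqref{e:general} therefore depends on $h$, in contrast with Theorem~\ref{t:main}.

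\end{document}
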